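\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\dd}{\mathsf d}
\newcommand{\N}{\mathcal N}
\newcommand{\Sz}{\mathcal S}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title[The Cauchy--Szeg\H o projection for rough measures]{The Cauchy--Szeg\H o projection\\ for rough reference measures:\\ the $L^p$ theory and its limits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $D\subset\C^n$ be a bounded, strongly pseudoconvex domain of class $C^2$. We characterize the finite measures $\mu$ on $bD$ for which the maximal and the boundary definitions of the Hardy norm agree. For all of them, the Cauchy--Szeg\H o projection $\Sz_\mu$ is bounded on $L^p(bD,\mu)$ when $p$ is near $2$. The class contains every $A_\infty$-measure and, on the sphere in $\C^n$ with $n\ge2$, singular measures as well.

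There is no universal range of exponents: for each $p\ne2$, $L^p$-regularity fails on the sphere for some density that is bounded above and below. These results answer two questions of Duong, Lanzani, Li and Wick. We deduce that Fefferman's invariant Cauchy--Szeg\H o projection, which is $L^p$-regular on domains of class $C^2$, can be unbounded for any given $p\neq2$ on a strongly pseudoconvex domain of class $C^{1,1}$.

Finally, for continuous densities the weak type $(1,1)$ can fail, and the weighted norm can grow faster than any prescribed function of the $A_2$-characteristic.
\end{abstract}

\maketitle

\section{Introduction}

A finite positive measure $\mu\neq0$ on the boundary of a domain $D\Subset\C^n$ determines Hardy spaces $H^p(bD,\mu)$. We define them as the closures in $L^p(bD,\mu)$ of the algebra $A(D)=\mathcal O(D)\cap C(\overline D)$. The \emph{Cauchy--Szeg\H o projection} $\Sz_\mu$ is the orthogonal projection onto $H^2(bD,\mu)$. This paper studies how its behavior on $L^p$ depends on $\mu$.

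For smooth, strongly pseudoconvex $D$ and induced Lebesgue measure $\sigma$, the $L^p$ theory goes back to \cite{KS,PS}. Lanzani and Stein \cite{LS17} reached domains of class $C^2$ and measures $\omega=\Lambda\sigma$ with $\Lambda$ positive and continuous, which are called \emph{Leray Levi-like} in \cite{DLLW}. They proved that
\begin{equation}\label{E:LS}
\Sz_\omega:L^p(bD,\sigma)\to L^p(bD,\sigma)\quad\text{is bounded for }1<p<\infty .
\end{equation}
Estimates for $\Sz_\sigma$ with Muckenhoupt weights were found by Wagner and Wick \cite{WW}, and the weak type $(1,1)$ in the class $C^3$ by Stockdale and Wagner \cite{SW}. Duong, Lanzani, Li and Wick \cite[Theorem 1.1]{DLLW} then stated the bound
\begin{equation}\label{E:DLLW}
\|\Sz_\omega\|_{L^2(bD,\Omega)\to L^2(bD,\Omega)}\le C(D,\omega)\,[\Omega]_{A_2}^3
\end{equation}
for all Leray Levi-like $\omega$ and all $A_2$-measures $\Omega$.

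These works compare the projection with a nearly self-adjoint Cauchy integral, and for this the reference measure must have a continuous density. In \cite{DLLW} it is observed that $\Sz_\Omega$ is defined for every $A_2$-measure $\Omega$, and two questions are raised.\footnote{The Hardy space of \cite{DLLW} is defined by the non-tangential maximal function. For $A_2$-measures it agrees with ours. Indeed, the Cauchy--Leray integral is a bounded projection onto it \cite[Theorem 3.1]{DLLW}, \cite{LS16}, and it sends H\"older functions into $A(D)$ \cite{LS17}.}

\smallskip
\emph{What is the largest class of measures for which the Cauchy--Szeg\H o projection is meaningful? What is the $L^p$-regularity of $\Sz_\Omega$ when $p\ne2$?}
\smallskip

On the unit disc, outer functions reduce such questions to weighted estimates for $\Sz_\sigma$. If $\mu=v\sigma$ and $v=|O|^2$ with $O$ outer, then $\Sz_\mu=O^{-1}\Sz_\sigma O$. Thus $\Sz_\mu$ is bounded on $L^p(\mu)$ exactly when $v^{1-p/2}\in A_p$; see \cite{MZ}, and \cite{Ze} for the Bergman projection. Every $A_2$-measure therefore allows $4/3\le p\le4$. If $v\approx1$, then $\Sz_\mu$ has the same weak, strong and weighted bounds as $\Sz_\sigma$.

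In several variables there is no such factorization, and the answers turn out to be different. They resemble Meyers' theory \cite{Me} of elliptic equations with measurable coefficients. There is always an interval of exponents around $2$, and it can be arbitrarily short.

For $A_2$-measures the existence of an interval can also be obtained from Shneiberg's stability theorem \cite{Sh}, because the Cauchy integral is then a bounded projection. A related perturbation is used for orthogonal polynomials in \cite{DR}. For general measures we have no such projection. Instead we show that a holomorphic function, multiplied by a small power of its own maximal function, is almost holomorphic. The idea of perturbing a test function in this way is due to Iwaniec and Sbordone \cite{IS} and to Lewis \cite{Le}. Our counterexamples use Seip's density theorems \cite{Se} and a construction of measures with prescribed Szeg\H o kernel.

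\subsection{Statement of the main results}
Let $\N F$ be the non-tangential (admissible) maximal function of $F$, taken with a fixed, sufficiently large aperture. For $z\in D$, let $B_z\subset bD$ be the set of points whose approach region contains $z$. Precise definitions are in Section \ref{S:2}. The Szeg\H o kernel of $\mu$ on the diagonal is
\[
K_\mu(z)=\sup\big\{|F(z)|^2:\ F\in A(D),\ \|F\|_{L^2(bD,\mu)}\le1\big\}.
\]
In \cite{DLLW} the projection is considered meaningful when the Hardy space, normed by $\N$, is a closed subspace of $L^2$. On $A(D)$, this is condition (i) below. No regularity of $\mu$ is assumed.

\begin{theorem}\label{T:1}
Let $D\subset\C^n$ be a bounded, strongly pseudoconvex domain of class $C^2$, and let $\mu\ne0$ be a finite positive measure on $bD$. The following are equivalent:
\begin{enumerate}
\item[(i)] $\|\N F\|_{L^2(bD,\mu)}\le C\|F\|_{L^2(bD,\mu)}$ for some $C$ and all $F\in A(D)$;
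\item[(ii)] $K_\mu(z)\,\mu(B_z)\le A$ for some $A$ and all $z\in D$.
\end{enumerate}
If they hold, then $\mu$ is doubling, and there are $\varepsilon,C'>0$, depending only on $D$, the aperture and $A$, such that
\[
\|\Sz_\mu f\|_{L^p(bD,\mu)}\le C'\|f\|_{L^p(bD,\mu)}\qquad\text{for }|p-2|<\varepsilon .
\]
\end{theorem}

All $A_2$-measures satisfy these conditions (Proposition \ref{P:examples}). Our second result shows that $\varepsilon$ has no uniform lower bound, and that the same phenomenon affects a canonical measure.

\emph{Fefferman's measure} \cite{Fe} on the boundary of $\{\rho<0\}\subset\C^2$ is
\[
\mu_F=J^{1/3}\frac{\sigma}{|\nabla\rho|},\qquad
J=\rho_{1\bar1}|\rho_2|^2+\rho_{2\bar2}|\rho_1|^2-2\re(\rho_{1\bar2}\,\rho_{\bar1}\,\rho_2).
\]
It does not depend on $\rho$, and $\Sz_{\mu_F}$ is the biholomorphically invariant Cauchy--Szeg\H o projection; see \cite{BL}. On a strongly pseudoconvex domain of class $C^2$ the measure $\mu_F$ is Leray Levi-like, so \eqref{E:LS} applies to it. We call a $C^{1,1}$ domain strongly pseudoconvex (strongly convex) if it has a $C^{1,1}$ defining function $\rho$ with $\rho-c|z|^2$ plurisubharmonic (convex) for some $c>0$.

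\begin{theorem}\label{T:2}
Let $1<p<\infty$ and $p\ne2$.
\begin{enumerate}
\item[(a)] On the unit sphere in $\C^n$, $n\ge2$, there is a measure $\Omega=v\sigma$, with $v$ and $1/v$ bounded, such that $\Sz_\Omega$ is unbounded on $L^p(\Omega)=L^p(\sigma)$.
\item[(b)] There is a bounded, strongly pseudoconvex domain in $\C^2$ of class $C^{1,1}$ on which $\Sz_{\mu_F}$ is unbounded on $L^p(\mu_F)=L^p(\sigma)$.
\item[(c)] There are strongly convex domains in $\C^2$, arbitrarily close to the ball in the $C^{1,1}$ norm, on which $\Sz_{\mu_F}$ is unbounded on $L^q(\sigma)$ for all large $q$.
\end{enumerate}
The boundaries in {\rm(b)} and {\rm(c)} are smooth away from one circle.
\end{theorem}

Thus, for the invariant projection, the class $C^2$ in the theorem of Lanzani and Stein cannot be relaxed to $C^{1,1}$. Even in the range where their theorem holds, it has no quantitative form.

\begin{theorem}\label{T:3}
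Let $n\ge2$, and let $\Psi:[1,\infty)\to[1,\infty)$ be increasing. There is a Leray Levi-like measure $\omega$ on the unit sphere in $\C^n$ such that
\[
\sup_{\Omega\in A_2}\frac{\|\Sz_\omega\|_{L^2(\Omega)\to L^2(\Omega)}}{\Psi([\Omega]_{A_2})}=\infty,
\qquad
\lim_{p\to\infty}\frac{\|\Sz_\omega\|_{L^p(\sigma)\to L^p(\sigma)}}{\Psi(p)}=\infty .
\]
In particular, $\Sz_\omega$ need not be of weak type $(1,1)$.
\end{theorem}

It follows that \eqref{E:DLLW} is false in the stated generality, with any exponent in place of $3$. In \cite[Section 4]{DLLW} the parameter $\epsilon$ is chosen in terms of $[\Omega]_{A_2}$, but the $L^1\to L^\infty$ norm of the remainder $\mathcal R^s_\epsilon$ is not bounded as $\epsilon\to0$. The qualitative results quoted above are unaffected.

\subsection{Further results}
The class of Theorem \ref{T:1} goes well beyond $A_2$.

\begin{proposition}\label{P:examples}
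Conditions {\rm(i)} and {\rm(ii)} hold for every $A_\infty$-measure on $bD$. They also hold for every doubling measure on the unit sphere that is invariant under $z\mapsto e^{i\theta}z$. When $n\ge2$, some of the latter are singular with respect to $\sigma$.
\end{proposition}

In Proposition \ref{P:kernel} we show that $e^{L(z_1)}$ is a multiple of the Szeg\H o kernel at the origin of a density close to $1$, whenever $L$ has small Bloch norm. We do not determine the exact interval of exponents for a given measure.

\subsection{Organization of this paper}
Section \ref{S:2} sets up the geometry and contains the proof of Proposition \ref{P:examples}. Section \ref{S:3} contains the main estimate, and Theorem \ref{T:1} is deduced from it in Section \ref{S:4}. Theorems \ref{T:2} and \ref{T:3} are proved in Section \ref{S:5}, which is independent of Sections \ref{S:3} and \ref{S:4}.

\section{Preliminaries and proof of Proposition \ref{P:examples}}\label{S:2}

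In Sections \ref{S:2}--\ref{S:4}, $D$ is as in Theorem \ref{T:1}. We write $\|\cdot\|_p$ for the norm of $L^p(bD,\mu)$, $\langle f\rangle_B$ for the $\mu$-average of $f$ on $B$, and $\langle a,b\rangle=\sum a_jb_j$ for vectors.

\medskip\noindent$\bullet$ \emph{A support function.}\quad
By Forn\ae ss' theorem \cite{Fo}, there is a holomorphic embedding $\phi$ of a Stein neighborhood of $\overline D$ into some $\C^m$, and a strongly convex $C^2$ domain $\{\tilde\rho<0\}$, such that $\rho=\tilde\rho\circ\phi$ is a defining function for $D$. We take $\tilde\rho$ with positive definite Hessian. Put $\delta=-\rho$ and, for $w,z\in\overline D$,
\[
g(w,z)=\big\langle\partial\tilde\rho(\phi(w)),\phi(w)-\phi(z)\big\rangle+\delta(w),\qquad \dd(w,z)=|g(w,z)|.
\]
Then $g(w,\cdot)\in A(D)$, and convexity gives
\begin{equation}\label{E:re}
2\re g(w,z)\ge\delta(w)+\delta(z)+c|w-z|^2 .
\end{equation}
Since $\partial\tilde\rho$ is Lipschitz, we have
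\begin{align*}
g(w,z)-\overline{g(z,w)}&=O(|w-z|^2),\\
g(w,z)-g(w,z')&=\delta(z)-g(z,z')+O(|w-z||z-z'|).
\end{align*}
Hence $\dd(w,z)\approx\dd(z,w)$, and
\begin{equation}\label{E:holder}
|g(w,z)-g(w,z')|\lesssim\dd(z,z')+\dd(w,z)^{1/2}\dd(z,z')^{1/2}.
\end{equation}
In particular, $\dd$ satisfies a quasi-triangle inequality on $\overline D$.

\medskip\noindent$\bullet$ \emph{Balls and approach regions.}\quad
On $bD$ we have $\dd(w,z)\approx|\langle\partial\rho(w),w-z\rangle|+|w-z|^2$, which is comparable to the square of the quasi-distance of \cite{LS17,DLLW}. Doubling measures and $A_p$-measures are defined by the balls
\[
B(\zeta,r)=\{\xi\in bD:\dd(\zeta,\xi)<r\}.
\]
As usual, $\sigma(B(\zeta,r))\approx r^n$ for $r\le1$, and $\{w\in D:\dd(z,w)\le r\}$ has volume $O(r^{n+1})$. We set
\[
\Gamma(\xi)=\{z\in D:\dd(\xi,z)<\alpha\,\delta(z)\},\qquad \N F(\xi)=\sup_{\Gamma(\xi)}|F|,
\]
and $B_z=\{\xi\in bD:z\in\Gamma(\xi)\}$.

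The aperture $\alpha$ is chosen as follows. For $\zeta\in bD$ and $0<t\le t_0$, let $z_t$ be the point on the inner normal at $\zeta$ with $\delta(z_t)=t$. Then $t/2\le\dd(\zeta,z_t)\le C_0t$. Fix $\beta\ge4(1+C_0)$ with $\beta t_0/2>\max\dd$. We take $\alpha$ so large that
\begin{equation}\label{E:aperture}
B(\zeta,\beta t)\subset B_{z_t},\qquad B(\pi z,\delta(z))\subset B_z\quad(z\in D),
\end{equation}
where $\pi z$ is a boundary point nearest to $z$. We also have $B_z\subset B(\pi z,C\delta(z))$, and $\N F\ge|F|$ on $bD$ if $F\in C(\overline D)$.

\medskip\noindent$\bullet$ \emph{Weighted reproducing kernels.}\quad
A Hefer decomposition of $\phi$ gives $g(w,z)-\delta(w)=\langle Q(w,z),w-z\rangle$, where $Q$ is holomorphic in $z$ and of class $C^1$ in $w$. Put $\eta=\delta(w)^{-1}\sum Q_j\,dw_j$. For every integer $N\ge1$, the formula of Berndtsson and Andersson \cite{BA} states that
\[
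F(z)=c_{N,n}\int_DF(w)\Big(\frac{\delta(w)}{g(w,z)}\Big)^{N+n+1}(\bar\partial_w\eta)^n,\qquad F\in A(D),\ z\in D .
\]
Here $(\bar\partial_w\eta)^n=O(\delta(w)^{-n-1})$. We thus have an operator $\mathbf Bf(z)=\int_Dk(z,w)f(w)\,dV(w)$ that reproduces $A(D)$. Its kernel is holomorphic in $z$, continuous off the boundary diagonal, and satisfies
\begin{equation}\label{E:k}
|k(z,w)|\lesssim\delta(w)^N\,\dd(z,w)^{-N-n-1}.
\end{equation}

\medskip\noindent$\bullet$ \emph{First consequences of condition {\rm(ii)}.}\quad
Let $M$ be the uncentered maximal operator of $\mu$, and let $M_sf=(M|f|^s)^{1/s}$.

\begin{lemma}\label{L:doubling}
If {\rm(ii)} holds, then $\mu$ is doubling, and $\N F\lesssim M_2F$ for $F\in A(D)$. Consequently
\begin{equation}\label{E:above2}
\|\N F\|_q\le C(q-2)^{-1/2}\|F\|_q,\qquad 2<q\le3 .
\end{equation}
\end{lemma}

\begin{proof}
Fix $\zeta\in bD$ and $0<r\le t_0$, and let $H=g(\zeta,\cdot)$, so that $\re H\ge0$. For an integer $\nu$ to be chosen, put
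\[
F=(r+H)^{-\nu},\qquad E_t=\frac{tH}{(t+H)^2},
\]
where $t$ runs over the numbers $2^jr\le t_0$ with $j\ge0$. Then $|E_t(z_t)|\gtrsim1$ and $\sum_t|E_t|^2\lesssim1$.

On $R_t=B(\zeta,\beta t)\setminus B(\zeta,\beta t/2)$ we have $|F|\le2^{-\nu}|F(z_t)|$. By \eqref{E:aperture} and (ii), applied to $FE_t$,
\[
\int_{R_t}|F|^2d\mu\le4^{-\nu}|F(z_t)|^2\mu(B_{z_t})\le CA\,4^{-\nu}\int|FE_t|^2d\mu,
\]
with $C$ independent of $\nu$. The sets $R_t$ cover $bD\setminus B(\zeta,\beta r/2)$. If $\nu$ is large in terms of $A$, summing in $t$ shows that $B(\zeta,\beta r/2)$ carries at least half of $\int|F|^2d\mu$. Hence
\[
\mu(B(\zeta,\beta r))\le2(1+\beta)^{2\nu}\mu(B(\zeta,\beta r/2)).
\]
For $r>t_0$ both balls equal $bD$. So $\mu$ is doubling, and for some $\kappa\ge1$,
\begin{equation}\label{E:kappa}
\mu(B(\zeta,Rr))\lesssim R^\kappa\mu(B(\zeta,r)),\qquad R\ge1,\ r>0 .
\end{equation}

Now let $F\in A(D)$, $z\in\Gamma(\xi)$ and $t=\delta(z)$. Apply (ii) to $F\cdot\big(t/(t+g(\xi,\cdot))\big)^\nu$ with $2\nu>\kappa$. The second factor has modulus $\approx1$ at $z$, and $\mu(B_z)\gtrsim\mu(B(\xi,t))$. A sum over dyadic annuli gives $|F(z)|\lesssim M_2F(\xi)$. Finally, \eqref{E:above2} follows because $M$ has norm $O((q-2)^{-1})$ on $L^{q/2}$.
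\end{proof}

Condition (i) implies (ii), since $|F(z)|\le\N F$ on $B_z$. The converse is proved in Section \ref{S:4}. It is therefore enough to verify one of the two conditions in each example.

\begin{proof}[Proof of Proposition \ref{P:examples}]
For every $\tau>0$ and $F\in A(D)$,
\[
|F(z)|^\tau\lesssim\delta(z)^{-n}\int_{bD}|F|^\tau d\sigma .
\]
To see this, average over a polydisc of volume $\approx\delta(z)^{n+1}$ on which $\delta\approx\delta(z)$. Then bound the means of the subharmonic function $|F|^\tau$ on the level sets of $\rho$ by its boundary mean \cite{St}.

Multiplying $F$ by peak functions, as in the last proof, we find that $(\N F)^\tau$ is dominated by the $\sigma$-maximal function of $|F|^\tau$. An $A_\infty$-measure belongs to $A_{2/\tau}$ for small $\tau$, so it satisfies (i).

Next, let $\mu$ be doubling and circle invariant on the sphere. Given $F\in A(D)$, choose $z=\varrho\zeta$, with $|\zeta|=1$, at which $|F(z)|^2\mu(B_z)$ is at least half its supremum. By doubling, $|F|\lesssim|F(z)|$ on the Bergman ball of radius $1$ about $z$. By the Schwarz lemma, $|F(\varrho\xi)|\ge|F(z)|/2$ for $\xi\in B(\zeta,c\,\delta(z))$. Therefore
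\[
|F(z)|^2\mu(B_z)\lesssim\int|F(\varrho\xi)|^2d\mu(\xi)\le\int|F|^2d\mu,
\]
where the last step uses the invariance of $\mu$. This is (ii).

The invariant lift of a doubling measure on $\mathbb{CP}^{n-1}$ is doubling on the sphere. If $n\ge2$, there are singular doubling measures on $\mathbb{CP}^{n-1}$ \cite{KW}.
\end{proof}

\section{Quantitative estimates for almost holomorphic products}\label{S:3}

In this section we assume only that $\mu$ satisfies \eqref{E:kappa}. We fix $N\ge\kappa$ in \eqref{E:k}. We also fix $s\in(1,2)$, with conjugate exponent $s'$, such that
\begin{equation}\label{E:s}
\kappa\Big(\frac1s-\frac1{s'}\Big)<\frac12 .
\end{equation}
For a ball $B=B(\zeta,r)$, let $\widehat B=\{z\in\overline D:\dd(\zeta,z)\le2r\}$. We begin with the product of a holomorphic function and a single cutoff.

\begin{lemma}\label{L:ball}
Let $B=B(\zeta,r)$. Let $\psi:\overline D\to[0,1]$ be continuous, supported in $\widehat B$, and such that $|\psi(z)-\psi(w)|\lesssim(\dd(z,w)/r)^{1/2}$. Let $F\in A(D)$ and $h=\N F$, and suppose that
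\[
\langle h^s\rangle_{B(\zeta,R)}\lesssim t^s\qquad\text{for all }R\ge r .
\]
Then $\mathbf B(\psi F)\in A(D)$, and $u=\psi F-\mathbf B(\psi F)$ satisfies
\begin{equation}\label{E:ball}
\int\N u\cdot f\,d\mu\lesssim t\int_BM_sf\,d\mu\qquad\text{for all }f\ge0 .
\end{equation}
\end{lemma}

\begin{proof}
Put $\Theta=r/(r+g(\zeta,\cdot))$. Since $F=\Theta^{-1}\mathbf B(\Theta F)$,
\[
u(z)=\int_Dk(z,w)\,\Upsilon(z,w)F(w)\,dV(w),\qquad \Upsilon(z,w)=\psi(z)\frac{\Theta(w)}{\Theta(z)}-\psi(w).
\]
Let $\theta(x)=\min(x^{1/2},x^{-1/2})$. We have
\begin{equation}\label{E:Ups}
|\Upsilon(z,w)|\lesssim
\begin{cases}
\theta(\dd(z,w)/r),&z\in\widehat B,\\
\min\big(1,(\dd(z,w)/r)^{1/2}\big)\,\mathbf 1_{\widehat B}(w),&z\notin\widehat B.
\end{cases}
\end{equation}
In the first case, use \eqref{E:holder} when $\dd(z,w)\lesssim r$. For larger $\dd(z,w)$, use $\psi(w)=0$ and $|\Theta(w)|\lesssim r/\dd(z,w)$. In the second case $\Upsilon=\psi(z)-\psi(w)$.

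In particular, $|k\Upsilon|\le C_r\,\dd(z,w)^{-n-1/2}$, which is uniformly integrable in $w$. So $u$ extends continuously to $\overline D$, and $\mathbf B(\psi F)\in A(D)$.

Suppose that $\xi\in bD$ and $\dd(\xi,w)\le R$. Then $B_w\subset B(\xi,CR)$, and \eqref{E:aperture} and \eqref{E:kappa} give
\[
|F(w)|\le\langle h\rangle_{B_w}\lesssim(R/\delta(w))^\kappa\langle h\rangle_{B(\xi,CR)}.
\]
Since $N\ge\kappa$, it follows that
\begin{equation}\label{E:tent}
\int_{\{\dd(\xi,w)\le R\}}\delta(w)^N|F(w)|\,dV(w)\lesssim R^{N+n+1}\langle h\rangle_{B(\xi,CR)} .
\end{equation}
Note also that $\dd(z,w)\gtrsim\dd(\xi,w)$ for $z\in\Gamma(\xi)$, because $\dd(\xi,z)\lesssim\delta(z)\lesssim\dd(z,w)$.

Let $B^*=B(\zeta,C_1r)$, with $C_1$ large. If $\xi\notin B^*$, then $\Gamma(\xi)$ misses $\widehat B$, and $\dd(\xi,w)\gtrsim\dd(\zeta,\xi)$ for $w\in\widehat B$. By \eqref{E:k}, \eqref{E:Ups} and \eqref{E:tent},
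\[
\N u(\xi)\lesssim t\,\big(r/\dd(\zeta,\xi)\big)^{N+n+1}.
\]
As $N+n+1>\kappa$, the set $bD\setminus B^*$ contributes at most $Ct\,\mu(B)\inf_BMf$ to the left side of \eqref{E:ball}.

If $\xi\in B^*$ and $z\in\Gamma(\xi)$, then both cases of \eqref{E:Ups} give
\[
|k(z,w)\Upsilon(z,w)|\lesssim\delta(w)^N\,\dd(\xi,w)^{-N-n-1}\,\theta(\dd(\xi,w)/r).
\]
Hence, by \eqref{E:tent},
\[
\N u(\xi)\lesssim\sum_{j\in\mathbb Z}2^{-|j|/2}h_j(\xi),\qquad h_j(\xi)=\langle h\rangle_{B(\xi,2^jr)} .
\]
For $j\ge0$ we have $h_j\lesssim t$ on $B^*$. For $j<0$, the maximal theorem gives $\langle h_j^s\rangle_{B^*}\lesssim t^s$, while \eqref{E:kappa} gives $h_j\lesssim2^{|j|\kappa/s}t$ on $B^*$. Therefore
\[
\langle h_j^{s'}\rangle_{B^*}^{1/s'}\lesssim2^{|j|\kappa(1/s-1/s')}\,t .
\]
By \eqref{E:s} the series converges, and $\langle(\N u)^{s'}\rangle_{B^*}\lesssim t^{s'}$. By H\"older's inequality, $B^*$ contributes at most $Ct\,\mu(B)\inf_BM_sf$. This proves \eqref{E:ball}.
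\end{proof}

Fix a compact interval $I\subset(s,s')$ that contains $2$ in its interior, is invariant under $p\mapsto p'$, and satisfies $|p/q-1|\le1/2$ for $p,q\in I$. The next proposition is the main estimate. Its point is the factor $|\epsilon|$ in the error terms.

\begin{proposition}\label{P:main}
Let $p,q\in I$ and $\epsilon=p/q-1$. Let $0\ne F\in A(D)$, $h=\N F$ and $m=M_sh$. There exist $G\in A(D)$ and a function $W\approx m^\epsilon$ on $bD$ such that
\begin{equation}\label{E:main1}
\|G-WF\|_q\le C|\epsilon|\,\|h\|_p^{p/q}.
\end{equation}
If $\epsilon\le0$, then also
\begin{equation}\label{E:main2}
\|Wh\|_q\le\|\N G\|_q+C|\epsilon|\,\|h\|_p^{p/q}.
\end{equation}
All constants are independent of $F$, $p$ and $q$.
\end{proposition}

\begin{proof}
We may assume that $\epsilon\ne0$. The function $m$ is bounded above and below, and the sets $E_k=\{m>2^k\}$ are open. Let $k_0$ be the largest $k$ with $E_k=bD$.

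For $k>k_0$, take a Whitney cover \cite{CW} of $E_k$ by balls $B_{k,i}=B(\zeta_{k,i},r_{k,i})$, whose radii are a small fixed multiple of the distance from the center to $bD\setminus E_k$. If this multiple is small enough, the following hold.
\begin{enumerate}
\item[1)] Each $\widehat B_{k,i}$ meets boundedly many $\widehat B_{k,l}$, and these have comparable radii.
\item[2)] If $\widehat B_{k,i}$ meets $\Gamma(\xi)\cup\{\xi\}$, then $\xi\in E_k$.
\item[3)] $\langle h^s\rangle_{B(\zeta_{k,i},R)}\lesssim2^{ks}$ for all $R\ge r_{k,i}$.
\end{enumerate}
Property 3) holds because a fixed dilate of $B_{k,i}$ contains a point where $m\le2^k$.

Let $\chi:[0,\infty)\to[0,1]$ be Lipschitz, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. On $\overline D$, define
\[
\chi_{k,i}=\chi\big(\dd(\zeta_{k,i},\cdot)/r_{k,i}\big),\qquad
\psi_{k,i}=\chi_{k,i}\prod_{l<i}(1-\chi_{k,l}),\qquad \psi_k=\sum_i\psi_{k,i}.
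\]
By \eqref{E:holder}, 1) and 3), Lemma \ref{L:ball} applies to $\psi_{k,i}$ with $t=2^k$. Moreover $0\le\psi_k\le1$. By 2), $\psi_k=\mathbf 1_{E_k}$ on $bD$, and $\psi_k(z)\le\psi_k(\xi)$ for $z\in\Gamma(\xi)$.

Put $a_k=2^{k\epsilon}-2^{(k-1)\epsilon}$, so that $|a_k|\lesssim|\epsilon|2^{k\epsilon}$, and let
\[
W=2^{k_0\epsilon}+\sum_{k>k_0}a_k\psi_k .
\]
Only finitely many $k$ contribute. If $2^k<m(\xi)\le2^{k+1}$, then $W(\xi)=2^{k\epsilon}$. Thus $W\approx m^\epsilon$ on $bD$.

For a finite set $\mathcal F$ of pairs $(k,i)$, let
\[
W_{\mathcal F}=2^{k_0\epsilon}+\sum_{\mathcal F}a_k\psi_{k,i},\qquad
G=2^{k_0\epsilon}F+\sum_{\mathcal F}a_k\mathbf B(\psi_{k,i}F)\in A(D).
\]
By dominated convergence, we can choose $\mathcal F$ so that $\|(W-W_{\mathcal F})F\|_q\le|\epsilon|\,\|h\|_p^{p/q}$. For $f\ge0$, Lemma \ref{L:ball} and 1) give
\begin{align*}
\int\N(W_{\mathcal F}F-G)\,f\,d\mu
&\lesssim|\epsilon|\sum_k2^{k(1+\epsilon)}\int_{E_k}M_sf\,d\mu\\
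&\lesssim|\epsilon|\int m^{p/q}M_sf\,d\mu
\ \lesssim\ |\epsilon|\,\|h\|_p^{p/q}\|f\|_{q'} .
\end{align*}
The last step uses $p>s$ and $q'>s$. Hence
\begin{equation}\label{E:Nerr}
\|\N(W_{\mathcal F}F-G)\|_q\lesssim|\epsilon|\,\|h\|_p^{p/q},
\end{equation}
and \eqref{E:main1} follows.

If $\epsilon<0$, all the $a_k$ are negative. Then $W_{\mathcal F}(z)\ge W(z)\ge W(\xi)>0$ for $z\in\Gamma(\xi)$. So $\N(W_{\mathcal F}F)\ge Wh$, and \eqref{E:Nerr} gives \eqref{E:main2}.
\end{proof}

\section{Proof of Theorem \ref{T:1}}\label{S:4}

We have already seen that (i) implies (ii). Assume (ii). By Lemma \ref{L:doubling}, the results of Section \ref{S:3} are available. We keep the notation of Proposition \ref{P:main}, and note that $m\ge|F|$ on $bD$ and $\|m\|_p\lesssim\|h\|_p<\infty$ for $p\in I$. We will twice use H\"older's inequality in the form
\begin{equation}\label{E:H}
\int f^p\,d\mu\le\Big(\int f^qm^{p-q}d\mu\Big)^{p/q}\Big(\int m^pd\mu\Big)^{1-p/q},\qquad f\ge0,\quad p\le q .
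\end{equation}

\medskip\noindent\emph{Step 1: the maximal inequality.}\quad
Let $\eta>0$ be small, let $q=2+\eta$, and let $|p-2|\le\eta/2$. Then $-\eta\le\epsilon<0$. From \eqref{E:H} with $f=h$, and from $m\ge|F|$, we get
\[
\|h\|_p^{p/q}\lesssim\|Wh\|_q,\qquad\|WF\|_q\lesssim\|F\|_p^{p/q}.
\]
Apply \eqref{E:main2}, then \eqref{E:above2} to $G$, and then \eqref{E:main1}. The result is
\[
\|h\|_p^{p/q}\le C\eta^{-1/2}\|G\|_q+C\eta\|h\|_p^{p/q}
\le C\eta^{-1/2}\|F\|_p^{p/q}+C\eta^{1/2}\|h\|_p^{p/q},
\]
with $C$ independent of $\eta$. We fix $\eta$ so small that the last term can be absorbed. Thus
\begin{equation}\label{E:max}
\|\N F\|_p\lesssim\|F\|_p,\qquad F\in A(D),\quad|p-2|\le\eta/2 .
\end{equation}
In particular, (i) holds.

\medskip\noindent\emph{Step 2: a lower bound for the pairing.}\quad
Let $|p-2|\le\eta/2$ with $p\in I$. Apply Proposition \ref{P:main} with $q=p'$, so that $\epsilon=p-2$. By \eqref{E:max} we have $\|m\|_p\lesssim\|h\|_p\lesssim\|F\|_p$. Hence
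\[
\int W|F|^2d\mu\gtrsim\|F\|_p^p .
\]
For $p\ge2$ this follows from $m\ge|F|$. For $p<2$ it follows from \eqref{E:H}, with $f=|F|$ and with $2$ in place of $q$. Also $W|F|\lesssim m^{p-1}$. So \eqref{E:main1} gives
\[
\|G\|_{p'}\lesssim\|F\|_p^{p-1},\qquad
\re\int F\overline G\,d\mu\ge(c-C|p-2|)\,\|F\|_p^p .
\]
If $p$ is close enough to $2$, we conclude that
\begin{equation}\label{E:infsup}
\|F\|_p\lesssim\sup\Big\{\Big|\int F\overline G\,d\mu\Big|:\ G\in A(D),\ \|G\|_{p'}\le1\Big\}.
\end{equation}
By density, this holds for all $F\in H^p(bD,\mu)$.

\medskip\noindent\emph{Step 3: conclusion.}\quad
Take $p>2$ such that \eqref{E:infsup} holds for both $p$ and $p'$. The natural map from $H^p(bD,\mu)$ to the antidual of $H^{p'}(bD,\mu)$ is bounded below, by \eqref{E:infsup} for $p$. Its range is dense, by reflexivity and \eqref{E:infsup} for $p'$. Hence it is onto.

Given $f\in L^p(bD,\mu)$, there is therefore $F\in H^p(bD,\mu)\subset H^2(bD,\mu)$ with $\|F\|_p\lesssim\|f\|_p$ such that $f-F$ is orthogonal to $A(D)$. This means that $F=\Sz_\mu f$. The case $p<2$ follows by self-adjointness. \qed

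\section{Proofs of Theorems \ref{T:2} and \ref{T:3}}\label{S:5}

Let $n\ge2$. We normalize $\sigma$ on the unit sphere to have mass $1$. Its image under $z\mapsto z_1$ is the measure
\[
dA_n=\frac{n-1}\pi(1-|\zeta|^2)^{n-2}dA\qquad\text{on the unit disc }\D .
\]
Let $\mathcal A^p$ be the space of holomorphic functions in $L^p(dA_n)$. The Bergman projection $P$ has kernel $(1-z\bar\zeta)^{-n}$. For $1<p<\infty$ it is bounded on $L^p(dA_n)$, polynomials are dense in $\mathcal A^p$, and $\mathcal A^{p'}$ is the dual of $\mathcal A^p$ \cite[Chapter 1]{HKZ}.

For bounded $v$, put $T_vF=P(vF)$. We call $v$ a \emph{density} if it is positive and both $v$ and $1/v$ are bounded. In that case $T_v$ is invertible on $\mathcal A^2$, and so it is injective on $\mathcal A^p$ for $p>2$.

\subsection{Reduction to the disc}

\begin{lemma}\label{L:reduce}
Let $D=\{(z_1,z'):z_1\in\D,\ |z'|<R(z_1)\}$ be a bounded domain, with $R$ positive and continuous. Let $\mu$ be a measure on $bD$ that is invariant under $z'\mapsto e^{i\theta}z'$. Suppose that its image under $z_1$ is $v\,dA_n$, where $v$ is a density. Then
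\begin{equation}\label{E:reduce}
\Sz_\mu\big((G/v)(z_1)\big)=(T_v^{-1}G)(z_1),\qquad G\in\mathcal A^2 .
\end{equation}
If $\Sz_\mu$ is bounded on $L^p(\mu)$ for some $p>2$, then $T_v$ is invertible on $\mathcal A^p$.
\end{lemma}

\begin{proof}
Let $F=T_v^{-1}G$. By polynomial approximation, $F(z_1)\in H^2(bD,\mu)$. If $H\in A(D)$, its average over the rotations of $z'$ is $H(z_1,0)$. Thus
\[
\int(F-G/v)\overline H\,d\mu=\int(vF-G)\overline{H(\cdot,0)}\,dA_n=0 .
\]
This proves \eqref{E:reduce}. If $\Sz_\mu$ is bounded on $L^p(\mu)$, then \eqref{E:reduce} shows that $T_v^{-1}$ preserves $\mathcal A^p$.
\end{proof}

\subsection{Proof of Theorem \ref{T:2}(a)}
By self-adjointness, we may assume in (a) and (b) that $p>2$.

For a hyperbolically separated sequence $(\lambda_k)$ in $\D$, let $w_k=(1-|\lambda_k|^2)^n$. Let $R_q:\mathcal A^q\to\ell^q(w_k)$ be the restriction map. We use Seip's theorems \cite{Se}, in the form given in \cite[Chapter 5]{HKZ}:
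\begin{itemize}
\item $R_q$ is bounded below if and only if the lower uniform density of the sequence exceeds $(n-1)/q$;
\item $R_q$ is onto if and only if its upper uniform density is less than $(n-1)/q$;
\item for every $\gamma>0$ there is a separated sequence with both densities equal to $\gamma$.
\end{itemize}
Choose such a sequence with $(n-1)/p<\gamma<(n-1)/p'$. Then $R_p$ is bounded below and not onto, while $R_{p'}^*$ is bounded below. Consequently $T=R_{p'}^*R_p$ is bounded below on $\mathcal A^p$ and is not onto. The operators with these two properties form an open set.

For small $t>0$, the discs $\Delta_k=\{|\zeta-\lambda_k|<t(1-|\lambda_k|)\}$ are disjoint, and
\[
v=t+\sum_k\frac{w_k}{A_n(\Delta_k)}\mathbf 1_{\Delta_k}
\]
is a density. The operator $T$ is given by the form $\sum_kw_kF(\lambda_k)\overline{G(\lambda_k)}$. Let $\Delta_k^*$ be the hyperbolic disc of radius $1$ about $\lambda_k$. By Cauchy's estimates, H\"older's inequality and the sub-mean value property,
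\begin{align*}
\Big|\int(T_v-T)F\cdot\overline G\,dA_n\Big|
&\lesssim t\|F\|_{\mathcal A^p}\|G\|_{\mathcal A^{p'}}+t\sum_kw_k\sup_{\Delta_k^*}|F|\,\sup_{\Delta_k^*}|G|\\
&\lesssim t\|F\|_{\mathcal A^p}\|G\|_{\mathcal A^{p'}} .
\end{align*}
So $T_v$ is not invertible on $\mathcal A^p$ when $t$ is small. By Lemma \ref{L:reduce}, $\Omega=v(z_1)\sigma$ has the required property. \qed

\subsection{Prescribed kernels and the proof of Theorem \ref{T:3}}
Write $\|L\|_{\mathcal B}=\sup(1-|\zeta|^2)|L'(\zeta)|$ for the Bloch norm. The next construction adapts the classical representation of Bloch functions as projections of bounded functions \cite[Chapter 1]{HKZ}.

\begin{proposition}\label{P:kernel}
There is $\epsilon_0=\epsilon_0(n)>0$ with the following property. Let $L$ be holomorphic in $\D$, with $L(0)=0$ and $\epsilon=\|L\|_{\mathcal B}\le\epsilon_0$. Then $F=e^L\in\mathcal A^2$, and there is a density $v$, with $|v-1|\le C\epsilon$, such that $T_vF$ is a positive constant. If $(1-|\zeta|^2)L'(\zeta)\to0$ as $|\zeta|\to1$, then $v$ is continuous on $\overline\D$.
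\end{proposition}

\begin{proof}
Take $\epsilon_0\le1/4$. Let $w=|F|^2$ and $U=Pw$. For $\zeta=\zeta_z(\tau)=(z-\tau)/(1-\bar z\tau)$, the Bloch bound gives
\begin{equation}\label{E:bloch}
\Big|\frac{w(\zeta)}{w(z)}-1\Big|\le\Big(\frac2{1-|\tau|}\Big)^\epsilon-1,
\qquad w(\zeta)^{\pm1}\le\Big(\frac2{1-|\zeta|}\Big)^\epsilon .
\end{equation}
In particular, $F\in\mathcal A^2$. Since $P1=1$,
\[
U'(z)=n\int\frac{\bar\zeta\,(w(\zeta)-w(z))}{(1-z\bar\zeta)^{n+1}}\,dA_n(\zeta).
\]
Change variables from $\zeta$ to $\tau$, and then integrate in $\arg\tau$. This gives
\begin{align*}
(1-|z|^2)\frac{|U'(z)|}{w(z)}
&\le n\int\Big|\frac{w(\zeta_z(\tau))}{w(z)}-1\Big|\,\frac{dA_n(\tau)}{|1-\bar z\tau|^{n-1}}\\
&\lesssim\int_0^1\sup_{|\tau|=\varrho}\Big|\frac{w(\zeta_z(\tau))}{w(z)}-1\Big|\,\log\frac2{1-\varrho}\,d\varrho .
\end{align*}
By \eqref{E:bloch}, the last integral is $O(\epsilon)$. Under the additional hypothesis on $L$, it tends to $0$ as $|z|\to1$, by dominated convergence.

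Integrating along radii, we get $|U(\zeta)-U(0)|\lesssim\epsilon(1-|\zeta|)^{-1/4}$. Therefore the function
\[
V(\zeta)=\frac{1-|\zeta|^2}{n-1}\Big(\zeta U'(\zeta)+n\big(U(\zeta)-U(0)\big)\Big)
\]
satisfies $|V|\lesssim\epsilon w$. Under the additional hypothesis, $V/w\to0$ at the boundary.

We have $P\big((1-|\zeta|^2)\zeta^k\big)=\frac{n-1}{n+k}\zeta^k$, so $PV=U-U(0)$. Since $V$ has only positive frequencies, $P\overline V=0$. Put
\[
v=1-\frac{V+\overline V}{w}.
\]
For small $\epsilon_0$ this is a density with the stated bounds and continuity, and $P(vw)=U(0)>0$. For every polynomial $G$ we obtain
\[
\int vF\,\overline G\,dA_n=\int vw\,\overline{(G/F)}\,dA_n=U(0)\,\overline{G(0)} .
\]
The second equality is justified by dilating $G/F$ and using \eqref{E:bloch}. Hence $T_vF=U(0)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:3}]
Fix $j_0\ge2$ with $16n/j_0\le\epsilon_0$. Choose integers $0=N_{j_0-1}<N_{j_0}<\cdots$ such that $N_j^{n/j}\ge j\,\Psi(j^2)$ for $j\ge j_0$. Put
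\[
L(\zeta)=\sum_{k\ge1}\frac{\eta_k}k\zeta^k,\qquad\eta_k=\frac{8n}j\quad\text{for }N_{j-1}<k\le N_j .
\]
Then $\|L\|_{\mathcal B}\le\epsilon_0$, and $(1-|\zeta|^2)L'(\zeta)\to0$ at the boundary. Proposition \ref{P:kernel} yields a density $v$ that is continuous on $\overline\D$. So $\omega=v(z_1)\sigma$ is Leray Levi-like. By \eqref{E:reduce},
\[
\Sz_\omega\big(1/v(z_1)\big)=c\,F(z_1),\qquad F=e^L,\quad c>0,
\]
and the function $1/v$ is bounded.

Since $\eta_k\ge8n/j$ for $k\le N_j$,
\[
L(1-1/N_j)\ge\frac14\sum_{k\le N_j}\frac{\eta_k}k\ge\frac{2n}j\log N_j .
\]
By the Bloch bound, $|F|\gtrsim N_j^{2n/j}$ on the disc with center $1-1/N_j$ and radius $1/(2N_j)$. The part of the sphere above this disc has measure $\approx N_j^{-n}$. Thus, for $j\le p\le j+1$,
\[
\|\Sz_\omega\|_{L^p(\sigma)\to L^p(\sigma)}\gtrsim\|F(z_1)\|_{L^j(\sigma)}\gtrsim N_j^{n/j}\ge j\,\Psi(p).
\]

Next, take the power weights $\Omega_j=|1-z_1|^{-n+1/j}\sigma$. Their total mass and their $A_2$-characteristic are $O(j)$. The same disc shows that
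\[
\|F(z_1)\|_{L^2(\Omega_j)}\gtrsim N_j^{2n/j-1/(2j)}\ge j\,\Psi(j^2).
\]
Hence $\|\Sz_\omega\|_{L^2(\Omega_j)\to L^2(\Omega_j)}\gtrsim j^{1/2}\,\Psi([\Omega_j]_{A_2})$ for large $j$.

Finally, if $\Sz_\omega$ is of weak type $(1,1)$, then interpolation and duality show that its norm on $L^p$ is $O(p)$ as $p\to\infty$. This fails for the measure constructed with $\Psi(t)=t$.
\end{proof}

\subsection{Proof of Theorem \ref{T:2}(b) and (c)}
Now $n=2$. Fine corrugations barely move a hypersurface, but they lower the averages of $J^{1/3}$, because the cube root is concave. Affine surface area behaves in the same way. We use this to imitate a given density.

Let $\Phi$ be smooth, nonconstant and $1$-periodic, with $\varphi=\Phi''/4>-1$. The function
\[
\mathfrak m(a)=\int_0^1(1+a\varphi(x))^{1/3}dx,\qquad0\le a\le1,
\]
is Lipschitz and strictly decreasing, and $\mathfrak m(0)=1$. We can make $\mathfrak m(1)$ as small as we wish by concentrating $1+\varphi$ on a short interval.

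\begin{lemma}\label{L:corrugate}
Let $v$ be a density with $\mathfrak m(1)\le v\le1$. There is a strongly pseudoconvex domain $\{\rho<0\}$ of class $C^{1,1}$, of the form in Lemma \ref{L:reduce}, such that:
\begin{enumerate}
\item[1)] its boundary is smooth away from the circle $\{|z_1|=1,\ z_2=0\}$, and $\mu_F\approx\sigma$;
\item[2)] the $C^{1,1}$ norm of $\rho-(|z|^2-1)$ is $O(\|\varphi\|_\infty)$;
\item[3)] the image of $\mu_F$ under $z_1$ is $\pi u\,dA$, where $u$ is a density and $T_u-T_v$ is compact on $\mathcal A^q$ for all $1<q<\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
Divide $\D$ into Whitney cells $Q$. Choose neighborhoods $Q^*$ of $\overline Q$ that are Whitney regions of comparable size. For a bounded function $b$, put
\[
e_Q(b)=\sup\Big\{\frac1{|Q|}\Big|\int_QbF\overline G\,dA\Big|:\ F,G\in\mathcal O(Q^*),\ |F|,|G|\le1\Big\}.
\]
The sub-mean value property and H\"older's inequality give $\|T_b\|_{\mathcal A^q\to\mathcal A^q}\lesssim\sup_Qe_Q(b)$. Symbols with compact support give compact operators. So $T_b$ is compact whenever $e_Q(b)\to0$ as $\operatorname{diam}Q\to0$.

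Let $a=\mathfrak m^{-1}(v)$. Choose $a_Q\in C_c^\infty(\operatorname{int}Q)$ with $0\le a_Q\le1$ and $\int_Q|a_Q-a|\,dA\le|Q|\operatorname{diam}Q$. Choose $c_Q\in C_c^\infty(0,\infty)$ with $0\le c_Q\le1$, equal to $1$ near the set $\{\sqrt{1-|z_1|^2}:z_1\in\overline Q\}$. With numbers $\tau_Q>0$ to be fixed, put
\[
\rho=|z|^2-1+\sum_Q\rho_Q,\qquad
\rho_Q=\tau_Q^2\,a_Q(z_1)\,c_Q(|z_2|)\,\Phi(|z_2|/\tau_Q).
\]
The functions $\rho_Q$ are smooth and have disjoint supports.

Fix $Q$ and let $\tau_Q\to0$; the error terms below are uniform in $z$. Then $\rho_Q\to0$ in $C^1$, and its real Hessian is
\[
4a_Qc_Q\,\varphi(|z_2|/\tau_Q)\ d|z_2|\otimes d|z_2|+o(1).
\]
Its complex Hessian has the entry $a_Qc_Q\,\varphi(|z_2|/\tau_Q)+o(1)$ in position $(2,\bar2)$, and its other entries are $o(1)$.

Consequently, if all the $\tau_Q$ are small enough, the series converges in $C^1$ and its partial sums have Hessians of size $O(\|\varphi\|_\infty)$. This gives 2). Since $\min\varphi>-1$, the function $\rho-c|z|^2$ is plurisubharmonic for some $c>0$. Also $\nabla\rho\neq0$ on $\{\rho=0\}$, and $\rho$ is increasing in $|z_2|$. So the domain has the required form, and 1) holds.

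Above $Q$, the boundary is $|z_2|=R(z_1)=\sqrt{1-|z_1|^2}+O(\tau_Q^2)$. On this part of the boundary,
\[
J=1+|z_1|^2a_Q(z_1)\,\varphi\big(\sqrt{1-|z_1|^2}/\tau_Q\big)+o(1).
\]
Integrating $\mu_F$ in $\arg z_2$, we find
\[
u=J^{1/3}\,\frac{2R}{\partial\rho/\partial|z_2|}=J^{1/3}+o(1)\qquad\text{on }Q .
\]
In particular, $u$ is a density if the $\tau_Q$ are small.

By periodicity, $u$ converges weakly on $Q$, as $\tau_Q\to0$, to $v_Q=\mathfrak m(|z_1|^2a_Q)$. By Montel's theorem, we can choose $\tau_Q$ so that also $e_Q(u-v_Q)\le\operatorname{diam}Q$. Finally,
\[
e_Q(v_Q-v)\le\frac1{|Q|}\int_Q\big|\mathfrak m(|z_1|^2a_Q)-\mathfrak m(a)\big|\,dA\lesssim\operatorname{diam}Q .
\]
Hence $T_{u-v}$ is compact, which proves 3).
\end{proof}

Suppose that $\Sz_{\mu_F}$ is bounded on $L^q(\mu_F)$ for this domain, with $q>2$. By Lemma \ref{L:reduce}, $T_u$ is invertible on $\mathcal A^q$. Then $T_v$ is Fredholm of index zero on $\mathcal A^q$. It is also injective, so it is invertible. It therefore suffices to apply Lemma \ref{L:corrugate} to densities for which $T_v$ is not invertible.

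For (b), take the density $v$ from part (a), divided by its supremum, and choose $\Phi$ with $\mathfrak m(1)\le\inf v$.

For (c), first fix $\Phi$ with $\|\varphi\|_\infty$ as small as desired. By 2), the resulting domain is strongly convex and close to the ball. Now apply Proposition \ref{P:kernel} to $F=(1-\zeta)^{-\epsilon}$. We take $\epsilon>0$ so small that the density $v$, divided by its supremum, is at least $\mathfrak m(1)$. Then $T_v^{-1}1$ is a multiple of $F$, and $F\notin\mathcal A^q$ for $q\ge2/\epsilon$. Hence $\Sz_{\mu_F}$ is unbounded on $L^q$ for all such $q$. \qed

\end{document}
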